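# No Moment to Quit: How Gradual Must Gradualism Be?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Groups coordinate better on high-stake projects when the stake is raised slowly. We ask when this outcome is forced on rational players. We study a repeated weakest-link game that starts from a low-stake routine, in which each player's stake carries a little private noise and the players have no common calendar. If the stake rises slowly enough, the group succeeds forever in every equilibrium, even when contributing is risk dominated. For smooth stake paths we find the exact speed limit. The sum of squared increments, in units of noise, must stay below an explicit budget, and in the worst equilibrium coordination collapses when that budget is spent. Equal steps are the fastest smooth path that guarantees success, and the time required is logarithmic in group size. A single large jump admits an equilibrium with immediate failure. The guarantee extends to strict equilibria of arbitrary finite games with myopic players.

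## 1. Introduction

Many joint projects pay off only if every member takes part, and groups often fail at them (Van Huyck, Battalio & Beil, 1990). A common remedy is to begin with a small project and enlarge it over time. Ye, Zheng, Nikolov and Asher (2020) test this remedy in a four-player stag hunt. In the last period of their main stage, 61% of groups succeed after a gradual rise in the stake, against 33% after a single jump and 17% when the stake is high throughout.

Their explanation uses myopic players who believe that their partners follow fixed contribution thresholds. It leaves two questions open. Why should gradualism work when everybody is strategic, given that the stake merely rescales payoffs? And how slowly, and along which path, should a manager raise the stake?

This paper answers both questions. No member of a successful group wants to quit alone, so a breakdown requires a moment at which several members expect each other to quit. A visible change in the stake supplies such a moment. A slow change does not, provided that the players cannot get the moment from a shared calendar.

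Let $n$ be the group size and $\alpha$ the gross return to a successful contribution. Let $c^2$ be the precision of a player's own clock plus the sum of squared stake increments in units of noise. Our main result (Proposition 2) shows that, for smooth paths and away from the boundary case, every equilibrium sustains coordination forever if and only if

$$\alpha>\Gamma_n(c):=\mathbb E\exp\Big(c\max_{i\le n}Z_i-c^2/2\Big),\qquad Z_i\text{ independent standard normal}.$$

The function $\Gamma_n$ rises from $1$ to $n$. At $c=0$ the condition says that contributing is a strict Nash equilibrium. At $c=\infty$ it says that contributing is the global-game selection (Carlsson & van Damme, 1993). The speed of change thus moves the criterion continuously between these two benchmarks.

The study makes two contributions. First, it gives gradualism an equilibrium foundation, with a sharp speed limit and a fastest path. Second, it derives hysteresis, the persistence of an established equilibrium under slow change, as a property of all equilibria in general games.

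## 2. Relation with the Literature on Dynamic Coordination

Ye et al. (2020), Weber (2006) and Romero (2015) explain path dependence in weakest-link games through learning rules or bounded rationality. Our players hold correct beliefs about each other's strategies. Watson (1999, 2002) studies rational partners who start small because each may be tempted to betray the other. Our game has no such temptation.

The closest idea is due to Morris (1995), who shows that players with unsynchronized clocks may never *begin* to cooperate. Halpern and Moses (1990) link simultaneous action to common knowledge. Abreu and Brunnermeier (2003) show that dispersed timing sustains bubbles and that news can synchronize a crash. We borrow this friction. Our study differs in that the manager's path determines how well the players can synchronize, and we find exactly how much synchronization coordination can withstand.

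Lagunoff and Matsui (1997) and Basak and Zhou (2020) obtain efficient outcomes by staggering moves. In the latter paper, as here, the news that nothing has yet failed reassures the marginal player. In our game, however, all players move simultaneously in every period, and we do not restrict attention to cutoff strategies.

Morris and Yildiz (2019) show that large shocks force a shift to risk-dominant play. They obtain persistence under small shocks by selecting a hysteresis equilibrium, whereas we need no selection rule. Chamley (1999) and Koh, Li and Uzui (2024) derive history dependence in large populations, respectively from learning about the distribution of costs and from payoffs that depend on past play.

## 3. Model Settings

### 3.1 Players, Payoffs, and Information

There are $n\ge2$ players. Periods take place at the times $\theta+\mathbb Z$, where $\theta$ is uniform on $[0,1)$ and unobserved. A manager announces a path $s(u)$, $u\in\mathbb R$, which equals a low level $\underline s$ for $u\le0$.

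In the period at time $u$, each player privately observes $x=s(u)+\sigma\zeta$, where $\sigma>0$ and $\zeta$ is standard normal. Her stake is $S=V(x)$, where $V$ is increasing and $0<\underline V\le V\le\overline V<\infty$. She contributes or withholds, and earns

$$\begin{cases}(\alpha-1)S&\text{if all contribute (a success)},\\ -S&\text{if she contributes and someone withholds},\\ 0&\text{if she withholds},\end{cases}$$

where $\alpha>1$. With $\sigma=0$ this would be the stage game of Ye et al., net of the endowment.

At time $u$, the clock of player $i$ reads $u+\eta_i$, where $\eta_i\sim N(0,\kappa^{-2})$. The offset $\theta$, the clock errors and all noise terms are independent.

**Assumption 1 (Low-Stake Routine).** A player contributes while her clock is negative and no failure has occurred. Afterwards she is fully strategic, recalls all her subsequent readings and signals, and knows whether a failure has occurred.

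The routine represents the benefit of starting small. At a low stake, a modest subsidy or private benefit suffices to make contributing dominant.

The discount factor is $\beta\in[0,1)$. If $\beta=0$, as in Ye et al., play may continue after a failure. If $\beta>0$, the first failure ends the project. We study perfect Bayesian equilibria and write $\tau$ for the time of the first failure. Always contributing is an equilibrium. A path *guarantees coordination* if $\tau=\infty$ almost surely in every equilibrium.

Both frictions matter. With exact clocks, withholding together at any agreed date is an equilibrium under every path. With $\sigma=0$, a strictly rising stake is itself an exact clock.

### 3.2 Stake Paths

For an absolutely continuous path, define

$$\mathcal E(u)=\sigma^{-2}\int_{-\infty}^u s'(v)^2\,dv,\qquad \mathcal E=\mathcal E(\infty),\qquad \rho=\text{total variation of }s'/\sigma\text{ on }\mathbb R.$$

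We call $\mathcal E$ the *energy* and $\rho$ the *roughness* of the path.

Under **Gradualism**, $s$ rises linearly by $\Delta$ over $T$ periods. Then $\mathcal E=\Delta^2/(\sigma^2T)$ and $\rho=2\Delta/(\sigma T)$, and the offset $\theta$ randomizes the first and last steps. Under **Semi-Gradualism**, $s$ jumps by $\Delta$ at a time $u_0$. Under **Big Bang**, the group opens at the high stake without a routine, so failure from the start is an equilibrium.

## 4. Theoretical Predictions and Hypotheses

### 4.1 A Theory of Synchronized Quitting

**Intuition**

Suppose that each player estimates the time with an independent $N(0,c^{-2})$ error and withholds once her estimate passes $y$. Consider a player whose estimate is exactly $y$. The probability that nobody else has passed $y$ is $1/n$. But she also knows that nobody had passed $y$ one period ago, an event of probability $\mathbb E[\Phi(Z+c)^{n-1}]$. She therefore expects success with probability $1/\Gamma_n(c)$, where

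$$\Gamma_n(c)=n\,\mathbb E[\Phi(Z+c)^{n-1}]=\mathbb E\,e^{cM_n-c^2/2}.$$

Here $Z$ is standard normal, $\Phi$ is its distribution function, and $M_n$ is the maximum of $n$ independent copies. If $\alpha>\Gamma_n(c)$, she prefers to contribute, and the proposed quitting date unravels forward.

Let $c^*$ solve $\Gamma_n(c^*)=\alpha$, with $c^*=\infty$ if $\alpha\ge n$. For the experimental values $n=4$ and $\alpha=2$, $c^*\approx0.84$. Watching the stake raises a player's precision about the time from $\kappa^2$ to about $\kappa^2+\mathcal E(u)$. For $\kappa<c^*$ we therefore define the *budget*

$$B=(c^*)^2-\kappa^2.$$

**Results**

The proofs are in the Supplementary Material. They allow mixed, asymmetric and nonmonotone strategies that depend on whole private histories.

**Lemma 1 (Reason to Withhold).** Before any failure, a player withholds in equilibrium only if she assigns probability at most $1/\alpha$ to all others contributing.

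Indeed, with belief $q$, contributing once more and then withholding yields $S(\alpha q-1)$, while withholding now yields zero.

Our first result needs only a property of this kind, so we state it for a general environment. Each player has a routine action, and any departure from the routine becomes public after that period. Player $i$ has a record $X_i=(X_{i,t})_{t\in\mathbb Z}$ containing her clock, her signals and her private randomization. The records are independent given a common state $\omega$, which may include an unknown path. She follows the routine while her clock is negative. Later she acts on her record to date, without seeing the label $t$.

Given $\omega$, suppose that the law of the shifted record $(X_{i,t+1})_t$ has a density $L_i$ with respect to the law of $X_i$. Fix $p\in(0,1)$. Call a departure a *mistake* if the player assigns probability above $p$ to all others following the routine in that period.

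**Proposition 1 (Persistence in Any Game).** Suppose that for some $q\in(p,1)$ and $\lambda\ge1$,

$$q\lambda+\frac{\mathbb E[(\max_iL_i-\lambda)^+\mid\omega]}{1-q}\le1\quad\text{for all }\omega.\tag{1}$$

Take any strategy profile, and let $\varepsilon$ be the probability that some earliest departure is a mistake. Then the probability that anyone ever departs is at most $\varepsilon/(q-p)$.

**Corollary 1 (An Explicit Guarantee).** Let clocks and signals be as in Section 3.1, but allow any path, possibly random or vector valued. Suppose that every realization satisfies $\kappa^2+\sigma^{-2}\sum_{u\in\theta+\mathbb Z}|s(u+1)-s(u)|^2\le c^2$, where

$$e^{c\sqrt{2\ln n}}\Big(p+\frac{\sqrt{e^{2c^2}-1}}{1-p}\Big)<1.\tag{2}$$

Then (1) holds for some $q$ and $\lambda$. In particular, with $p=1/\alpha$ the path guarantees coordination.

Now consider any finite game with myopic players and state-dependent payoffs. If departing alone always loses at least $g>0$ and departing never gains more than $\ell>0$, then equilibrium play makes no mistakes for $p=\ell/(g+\ell)$. Every uniformly strict equilibrium therefore persists when $c$ is small. Rare types committed to departing cause only a proportionally rare breakdown. In a static game, rare types can unravel a strict equilibrium completely (Kajii & Morris, 1997).

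Our main result gives the exact boundary for the weakest-link game.

**Proposition 2 (Speed Limit).** Fix $n,\alpha,\beta,V$ and $\kappa\in(0,c^*)$, together with $\bar{\mathcal E}<\infty$ and $\varepsilon>0$. There is $\rho_0>0$ such that the following hold for every $\sigma$ and every path with $\mathcal E\le\bar{\mathcal E}$ and $\rho\le\rho_0$.

(a) If $\mathcal E\le B-\varepsilon$, the path guarantees coordination.

(b) In every equilibrium, $\Pr(\tau<\infty,\ \mathcal E(\tau)\le B-\varepsilon)\le\varepsilon$.

(c) If $\mathcal E\ge B+\varepsilon$, there is a symmetric equilibrium in which $\Pr(\tau<\infty,\ |\mathcal E(\tau)-B|\le\varepsilon)\ge1-\varepsilon$.

The shape of a smooth path thus matters only through its energy, and the boundary is the same for myopic and patient players. Next we show that a low start is not enough.

**Proposition 3 (A Single Jump).** Fix $n,\alpha,\beta,V,\kappa$ and $\varepsilon>0$. Under Semi-Gradualism, for each sufficiently large $u_0$ and then all sufficiently large $\Delta/\sigma$, there is an equilibrium in which $\Pr(u_0\le\tau<u_0+1)\ge1-\varepsilon$.

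Finally we compare shapes. Let $s(u)=\underline s+\Delta f(u/T)$, where $f$ is absolutely continuous, $f'$ has bounded variation, $f=0$ on $(-\infty,0]$ and $f=1$ on $[1,\infty)$.

**Proposition 4 (The Fastest Path).** Let $\alpha<n$, $\kappa<c^*$ and

$$T_f=\frac{\Delta^2}{\sigma^2B}\int_0^1f'(v)^2\,dv.$$

(a) Let $\sigma\to0$ with $T/T_f\to k\in(0,\infty)$. If $k>1$, the path eventually guarantees coordination. If $k<1$, there are equilibria whose failure probability tends to one.

(b) $T_f$ is minimized by equal steps, and only by them.

(c) For fixed $\alpha$, $c^*\sim\ln\alpha/\sqrt{2\ln n}$ as $n\to\infty$. If $\kappa=o(c^*)$, the minimal $T_f$ is therefore asymptotic to $2(\Delta/\sigma)^2\ln n/(\ln\alpha)^2$.

With $p=1/\alpha$, condition (2) holds for large $n$ whenever $c\le(1-\varepsilon)\ln\alpha/\sqrt{2\ln n}$. So the general bound is also sharp to first order in large groups.

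### 4.2 Hypotheses

The results suggest two experimental tests.

**Hypothesis 1: A public period counter weakens gradualism, and small private variations in the stake strengthen it.**

**Hypothesis 2: Doubling the total rise in the stake quadruples the number of periods needed to sustain coordination.**

## 5. Discussion and Concluding Remarks

A low start lets a group establish a routine, and a slow rise denies its members a common moment at which to abandon it. Of the three mechanisms of Ye et al., only Gradualism guarantees high-stake coordination when noise is small. Their equal-step design is also the fastest smooth one.

The results have four limits. First, the laboratory subjects saw a common stake and could count periods, so our model fits them only to the extent that they attended imperfectly to both. Second, the exact boundary and the optimality of equal steps are proved for Gaussian noise and smooth paths. Third, beyond the budget failure is an equilibrium outcome, but not the only one. Fourth, we treat patient players only when a failure ends the project.

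## Supplementary Material

### S1. Proofs of Proposition 1 and Corollary 1

**Proof of Proposition 1.** Let $\tau_i\in\mathbb Z\cup\{\infty\}$ be the period in which $i$ would first depart if nobody departed earlier. Let $N$ be the number of earliest departers, with $N=0$ if nobody departs.

Condition on $\omega$, so that the $\tau_i$ are independent. Shifting the record of $i$ turns $\tau_i$ into $\tau_i-1$, because she does not see the labels. Hence

$$\Pr(\tau_i-1<\tau_j\ \forall j\ne i)=\mathbb E[L_i;\ \tau_i<\tau_j\ \forall j\ne i].$$

The left side is the probability that $i$ is an earliest departer. The events on the right are disjoint, with union $\{N=1\}$. Writing $\delta=\mathbb E(\max_iL_i-\lambda)^+$ and summing over $i$ gives

$$\mathbb EN\le\mathbb E[\max_iL_i;\ N=1]\le\lambda\Pr(N=1)+\delta.\tag{3}$$

A similar shift is used to analyze noisy maxima in differential privacy (Dwork & Roth, 2014).

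We claim that $\Pr(N=1)\ge q\,\mathbb EN$. If $\Pr(N=0)\ge q$, independence gives

$$\Pr(N=1)\ge\sum_i\Pr(\tau_i<\infty)\prod_{j\ne i}\Pr(\tau_j=\infty)\ge q\,\mathbb EN.$$

Otherwise $\mathbb EN>1-q$, and (3) and (1) give $\lambda\Pr(N=1)\ge(1-\delta/(1-q))\,\mathbb EN\ge q\lambda\,\mathbb EN$.

Now remove the conditioning. Consider the event that nobody has departed before $i$'s $k$th strategic period and that she then departs without making a mistake. She knows whether this event occurs. Given the event, she departs alone with probability at most $p$. Summing over $i$ and $k$ yields $\Pr(N=1)\le p\,\mathbb EN+\varepsilon$. Thus $\Pr(N\ge1)\le\mathbb EN\le\varepsilon/(q-p)$. ∎

We use the standard facts $\mathbb EM_n\le\sqrt{2\ln n}$ and $\mathbb EM_n\sim\sqrt{2\ln n}$. Jensen's inequality and Gaussian concentration also give

$$1\le\mathbb Ee^{t(M_n-\mathbb EM_n)}\le e^{t^2/2}.\tag{4}$$

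**Proof of Corollary 1.** Let $\omega$ consist of $\theta$ and the path. The shift adds $1$ to the clock error and $s(u+1)-s(u)$ to the mean of each signal. So $L_i=\exp(c_\omega Z_i-c_\omega^2/2)$, with $c_\omega\le c$ and independent standard normal $Z_i$.

Take $\lambda=e^{c\sqrt{2\ln n}}$. Then $(\max_iL_i-\lambda)^+\le\lambda|e^{c(M_n-\mathbb EM_n)}-1|$. By Cauchy–Schwarz and (4), its mean is at most $\lambda\sqrt{e^{2c^2}-1}$. Hence (2) gives (1) for $q$ slightly above $p$. For $p=1/\alpha$, Lemma 1 gives $\varepsilon=0$. ∎

### S2. Best Replies and Beliefs

Fix a player. Her first nonnegative clock reading $r\in[0,1)$ is uniform and independent of her error $\eta$. Her $k$th period, $k\in\mathbb Z$, occurs at time $u_k=r+k-\eta$. Her private observations are $I_k=(r,x_0,\dots,x_k)$, or just $r$ if $k<0$.

Up to the first failure, a strategy is a randomized stopping index $K\in\{0,1,\dots,\infty\}$. We describe it by $m_k=\Pr(K>k\mid I_k)$ and put $\tau_i=u_K$. Let $p_k$ be the density of $u_k$ given $I_k$, and note that $\sum_k\mathbb Ep_k(u)=1$. Her survival function is

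$$G_i(u)=\Pr(\tau_i>u\mid\theta=u\bmod1)=\sum_k\mathbb E[m_kp_k(u)].\tag{5}$$

On $\mathbb R$, $\tau_i$ has density $g_i(u)=G_i(u-1)-G_i(u)\ge0$, and

$$1-G_i(u)=\sum_{l\ge0}g_i(u-l),\qquad\int_{v-1}^v(1-G_i)=\Pr(\tau_i\le v).\tag{6}$$

Define

$$H_i=\prod_{j\ne i}G_j,\qquad D_i(u)=\alpha H_i(u)-H_i(u-1),\qquad q_k=\mathbb E[D_i(u_k)\mid I_k].$$

Let $(W_k)$ be the unique bounded solution of

$$W_k=V(x_k)q_k+\beta\,\mathbb E[W_{k+1}^+\mid I_k].\tag{7}$$

Players are independent given $\theta$. So the value of contributing in period $k$, given no earlier failure, is $W_k/\mathbb E[H_i(u_k-1)\mid I_k]$. The denominator is positive by Assumption 1. A strategy is therefore a best reply exactly when it continues if $W_k>0$ and stops if $W_k<0$, that is, when

$$\mathbb E[(m_{k-1}-m_k)W_k^++m_kW_k^-]=0\quad\text{for all }k\ge0.\tag{8}$$

In particular, $q_K\le0$ whenever $K<\infty$. When constructing equilibria, we let everyone withhold after a failure.

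For measurable $G:\mathbb R\to[0,1]$, let $BR(G)$ be the set of strategies satisfying (8) with $H_i=G^{n-1}$. Write $G^m$ for the survival function of the strategy $m$.

**Lemma S1 (Continuity).** In the product of the weak* topologies of the spaces $L^\infty(I_k)$, the strategy set is convex, compact and metrizable. Each map $m\mapsto G^m(u)$ is continuous. The sets $BR(G)$ are nonempty and convex, and $BR$ has a sequentially closed graph under pointwise convergence of $G$.

*Proof.* The constraints $1\ge m_0\ge m_1\ge\dots\ge0$ are convex and weak* closed, so the first claim follows from the Banach–Alaoglu theorem and separability. The second follows from (5). Condition (8) is affine in $m$ and is met by stopping at the first $k$ with $W_k<0$. If $G$ converges pointwise, each $q_k$ converges in $L^1$. By (7) so does each $W_k$, and (8) passes to the limit. ∎

In Lemma S2 and Sections S3–S4, limits are taken along an arbitrary sequence of paths with $\mathcal E\le\bar{\mathcal E}$ and $1\ge\rho\to0$. Put

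$$c(u)=\sqrt{\kappa^2+\mathcal E(u)},\qquad\bar c=\sqrt{\kappa^2+\bar{\mathcal E}+2}.$$

Let $\varphi_c$ be the $N(0,c^{-2})$ density. By unimodality,

$$\sum_{l\in\mathbb Z}\varphi_c(u+l)\le1+\bar c\quad\text{for }c\le\bar c.\tag{9}$$

**Lemma S2 (The Stake as a Clock).** There are $I_k$-measurable variables $z_k$ and $c_k\in[\kappa,\bar c]$ such that the following hold given $\theta$, uniformly in $\theta$.

(i) $\sup_k\|p_k-\varphi_{c_k}(\cdot-z_k)\|_1\to0$ in probability.

(ii) $\sup_k|z_k-u_k|$ is tight.

(iii) For any sequence of real times $v$ there are variables $e$ with $c(v)e\Rightarrow N(0,1)$ such that, for each $R$,
$$\max_{k:\,|u_k-v|\le R}\big(|z_k-u_k-e|+|c_k-c(v)|\big)\to0\quad\text{in probability}.$$

(iv) If events determined by the player's observations and randomization have unconditional probability tending to zero, so does their conditional probability.

*Proof.* Divide signals by $\sigma$, and put $a=s/\sigma$ and $b_k=a'(r+k)$. Note that $|a'|\le\rho$. Let $P$ be the true law of $(\theta,\eta,x)$. Let $Q$ be the law under which instead

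$$x_k=a(r+k)-\eta b_k+\zeta_k.$$

The two means of $x_k$ differ by at most $|\eta|w_k$, where $w_k$ is the variation of $a'$ between $r+k$ and $r+k-\eta$. We have $w_k\le\rho$ and $\sum_kw_k\le(1+|\eta|)\rho$. The mean sequences are thus within $\rho|\eta|\sqrt{1+|\eta|}$ in $\ell^2$, which bounds the total variation distance between the Gaussian laws. Integrating over $\eta$ shows that $P(\cdot\mid\theta)$ and $Q(\cdot\mid\theta)$ are within $O(\rho)$, uniformly in $\theta$. We may therefore estimate probabilities under $Q$.

Under $Q$, the law of $u_k$ given $I_k$ is normal. Call its mean $z_k$ and its precision $c_k^2$. Gaussian updating gives

$$c_k^2=\kappa^2+\sum_{0\le j\le k}b_j^2,\qquad z_k-u_k=c_k^{-2}\Big(\kappa^2\eta+\sum_{0\le j\le k}b_j\zeta_j\Big).\tag{10}$$

The variation of $(a')^2$ is at most $2\rho^2$, so $|c_k^2-c(r+k)^2|\le2\rho^2$ and $c_k\le\bar c$. Given $(\theta,\eta)$, the $b_j$ are constants, and Doob's inequality yields (ii).

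For (iii), let $e=z_k-u_k$ for the index with $u_k\in(v-1,v]$. We have

$$|c_k^2-c(v)^2|\le\rho^2(2+|\eta|+|u_k-v|).$$

Given $(\theta,\eta)$, the noise sum in $e$ is thus centered normal with variance $c(v)^2-\kappa^2+o(1)$. Also, $\kappa^2\eta\sim N(0,\kappa^2)$ is independent of $\theta$. This gives the limit law. Within the window, the noise sum changes by boundedly many terms of size at most $\rho|\zeta_j|$, which completes (iii).

Under $Q$, given all observations, $\eta$ is normal with precision at most $\bar c^2$. By (9), $\theta=r-\eta\bmod1$ has conditional density at most $1+\bar c$. Bayes' rule gives $Q(A\mid\theta)\le(1+\bar c)Q(A)$ for the events in (iv), which proves (iv).

Finally, let $\Lambda=dP/dQ$. For any event $A$,

$$P(A\mid I_k)-Q(A\mid I_k)=\mathbb E_Q\big[(\Lambda-1)(1_A-P(A\mid I_k))\,\big|\,I_k\big].$$

The distance between the two posteriors is thus bounded by the $Q$-martingale $\mathbb E_Q[|\Lambda-1|\mid I_k]$, whose mean is $O(\rho)$. Doob's inequality and (iv) give (i). ∎

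### S3. Proof of Proposition 2(a) and (b)

**Claim.** For any sequence of equilibria and of times $v\in(-\infty,\infty]$ with $\limsup c(v)<c^*$, we have $\Pr(\tau_j<v)\to0$ for every $j$.

Part (b) follows by taking $v=\sup\{u:\mathcal E(u)\le B-\varepsilon\}$, and is trivial if this set is empty. For (a), take $v=\infty$. By the Claim and Lemma S2(iv), $G_j\to1$ uniformly. Eventually every $D_i$ is positive everywhere, so every $q_k$ is positive and nobody ever stops. Since the sequence was arbitrary, the required $\rho_0$ exists.

Suppose that the Claim fails. Along a subsequence, $\max_j\Pr(\tau_j<v)>\gamma$ for some $\gamma>0$. We may take $\gamma$ so small that

$$\alpha\big(1-(n-1)(1+\bar c)\gamma\big)>1.$$

Lower $v$ to a finite time at which the maximum equals $\gamma$. Pass to a subsequence with $c(v)\to c\in[\kappa,c^*)$, and measure times and estimates from $v$. Let $Y_j=z_K$ be player $j$'s estimate when she stops, with $Y_j=\infty$ if she never does.

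*Step 1: Nobody stops far too early.* On $u\le0$, the function $1-G_l$ is bounded by the periodic extension of its values on $(-1,0]$. By (6) and (9), for $z\le-R_0$ and $c'\in[\kappa,\bar c]$,

$$\int\varphi_{c'}(u-z)D_j(u)\,du\ge\alpha\big(1-\Phi(-\kappa R_0)-(n-1)(1+\bar c)\gamma\big)-1.$$

This is positive for a large fixed $R_0$. Since $q_K\le0$, Lemma S2(i) gives $\Pr(Y_j<-R_0)\to0$. Along a subsequence, $Y_j$ converges in law to a distribution on $[-R_0,\infty]$. Let $\mu_j$ be its restriction to $\mathbb R$.

*Step 2: The limiting survival functions.* By Lemma S2(i), $g_j$ is within $o(1)$ in $L^1$ of $\mathbb E[\varphi_{c_K}(\cdot-Y_j);K<\infty]$. By (ii) and (iii), $c_K\to c$ in probability on each event $\{|Y_j|\le R'\}$. Estimates above $R'$ put mass at most $\Phi(-\kappa(R'-R))$ on $(-\infty,R]$ when $R'>R$. Hence $g_j\to\varphi_c*\mu_j$ in $L^1(-\infty,R]$ for each $R$.

Because $\max_j\int_{-\infty}^0g_j=\gamma$, some $\mu_j$ is nonzero. By (6), locally in $L^1$,

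$$G_j\to G_j^\infty:=1-\varphi_c*\nu_j,\qquad\text{where }\nu_j(A)=\sum_{l\ge0}\mu_j(A-l).$$

The measure $\nu_j$ is at most Lebesgue measure. Indeed, by (ii) and (iii), a bounded $Y_j$ lies within $o(1)$ of the lattice $\theta+e+\mathbb Z$ with probability tending to one. Moreover, $e$ is asymptotically independent of the uniform variable $\theta$. So for continuous $h\ge0$ with compact support,

$$\int h\,d\nu_j\le\lim\mathbb E\sum_{l\in\mathbb Z}h(\theta+e+l)=\int h(z)\,dz.$$

*Step 3: The limiting incentives.* Form $H_j^\infty$ and $D_j^\infty$ from the $G_l^\infty$, and let $\pi_j=\varphi_c*D_j^\infty$, a continuous function. On each event $\{|Y_j|\le R\}$, Lemma S2 and Step 2 give $q_K-\pi_j(Y_j)\to0$ in probability. Since $q_K\le0$, we have $\pi_j\le0$ on the support of $\mu_j$.

*Step 4: The earliest quitter wants to stay.* Let $y$ be the least point in the union of the supports, and let it belong to the support of $\mu_i$. Put $G_y(u)=\Phi(c(y-u))$. Every $\nu_j$ is carried by $[y,\infty)$, so

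$$\frac{G_j^\infty(u)}{G_y(u)}=1+\int_{[y,\infty)}\frac{\varphi_c(u-z)}{\int_{-\infty}^y\varphi_c(u-z')\,dz'}\,\big(dz-\nu_j(dz)\big).$$

The measure is nonnegative by Step 2. The integrand increases in $u$, because $\varphi_c(u-z')/\varphi_c(u-z)$ decreases in $u$ when $z'<z$. Thus $H_i^\infty=w\,G_y^{n-1}$ for a nondecreasing function $w\ge1$. Changing variables in the term $H_i^\infty(u-1)$ gives

$$\pi_i(y)=\int w(u)\,G_y(u)^{n-1}\varphi_c(u-y)\Big[\alpha-e^{-c^2(u-y)-c^2/2}\Big]du.$$

The bracket changes sign once, from negative to positive, at some $\hat u$. Replacing $w(u)$ by $w(\hat u)$ can only lower the integral. With $x=c(y-u)$ we obtain

$$\pi_i(y)\ge w(\hat u)\int\Phi(x)^{n-1}\varphi_1(x)\big[\alpha-e^{cx-c^2/2}\big]dx=w(\hat u)\,\frac{\alpha-\Gamma_n(c)}n>0.$$

This contradicts Step 3. ∎

### S4. Proof of Proposition 2(c)

Early quitting dates unravel forward and late ones unravel backward. We construct an exact equilibrium between them.

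*Step 1: Ideal cutoffs.* Let $H^c(u)=\Phi(-cu)^{n-1}$, $F_c=\varphi_c*H^c$ and $\pi_c(t)=\alpha F_c(t)-F_c(t-1)$.

The ratio $F_c(t-1)/F_c(t)$ is the mean of $H^c(u-1)/H^c(u)$ under the density proportional to $\varphi_c(u-t)H^c(u)$. The averaged function is strictly increasing, by strict log-concavity of $\Phi$. The derivative of the ratio in $t$ is $c^2$ times the covariance of that function with $u$, and so is positive. At $t=0$ the ratio equals $\Gamma_n(c)$.

By the implicit function theorem, we can choose $\kappa<c_-<c^*<c_+$ with $|c_\pm^2-(c^*)^2|<\varepsilon/2$ and the following property. For $c\in[c_-,c_+]$, $\pi_c$ has a unique zero $t(c)$, which is continuous in $c$ and satisfies

$$\pi_c'(t(c))<0,\qquad t(c_-)>0>t(c_+).$$

Also $\pi_c(t)\to\alpha-1$ as $t\to-\infty$, uniformly in these $c$.

Let $A_c(t)=\int_{-1/2}^{1/2}\Phi(c(t-u))\,du-\frac12$. Choose $a_0>0$ with $A_c(t)/t\ge a_0$ for these $c$ and for $0<|t|\le1+\max_c|t(c)|$. Set $C_1=c_+(1+c_+/a_0)$. Below we fix an integer $J$, then a small $d>0$, and put $\xi=d/C_1<1/4$.

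*Step 2: Approximate cutoffs.* Choose $y_-<y_+$ with $c(y_\pm)=c_\pm$. Since $y_-\ge(c_-^2-\kappa^2)/\rho^2$, we have $y_-\to\infty$. For $y\in[y_-,y_+]$, write $c=c(y)$ and $G_y(u)=\Phi(c(y-u))$.

Suppose that $G:\mathbb R\to[0,1]$ satisfies $\sup|G-G_y|\le d$. Form $D$ from $H=G^{n-1}$, and let $\pi=\varphi_c*D$. Then $\pi-\pi_c(\cdot-y)$ and its derivative are uniformly $O(d)$.

By Step 1 and compactness, there are $b,C>0$, independent of $J$ and $d$, with the following property. Given $J$, for all small $d$ the function $\pi$ has a zero $y'$ with $|y'-y-t(c)|\le Cd$, and

$$\begin{aligned}\pi(z)&\ge b\min(y'-z,1)&&\text{for }z\le y',\\ \pi(z)&\le-b(z-y')&&\text{for }y'\le z\le y'+2,\\ \pi(z)&\le0&&\text{for }y'\le z\le y'+J+2,\\ \pi(z)&\le Cd&&\text{for }z\ge y'.\end{aligned}\tag{11}$$

Fix $J$ so that $\overline VC\beta^{J+1}/(1-\beta)<\underline Vb/C_1$. Then take $d$ small.

*Step 3: Best replies are close to a cutoff.* We show that, for any sequence of such pairs $(y,G)$ and any $m\in BR(G)$, eventually

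$$\sup_u|G^m(u)-\Phi(c(y'-u))|\le c_+\xi.\tag{12}$$

Apply Lemma S2 with $v=y$. The statements in this step hold with probability tending to one, uniformly in $\theta$.

For a large fixed $R_0$, $D$ is close to $\alpha-1$ on $(-\infty,y-R_0/2]$. By (i), $q_k>0$ whenever $z_k\le y-R_0$. For $z_k$ within a bounded distance of $y$, parts (i)–(iii) give $q_k=\pi(z_k)+o(1)$. By (11), the player therefore continues whenever $z_k\le y'-\xi$. By (ii) and (iii), she continues whenever $u_k+e<y'-2\xi$.

Let $k^*$ be the first index with $z_k>y'+\xi$, which is a stopping time for her observations. It comes no later than the first index with $u_k+e>y'+2\xi$, and $u_{k^*}-y$ is tight. So $k^*\ge0$, $z_{k^*}<y'+2$, and $z_{k^*+j}=z_{k^*}+j+o(1)$ for each fixed $j$. By (11),

$$q_{k^*}\le-b\xi+o(1),\qquad q_{k^*+j}\le Cd\,1_{\{j>J\}}+o(1)\quad(j\ge1).$$

The errors are bounded and tend to zero in probability. Their conditional expectations given $I_{k^*}$ therefore also tend to zero in probability, uniformly in $\theta$ by (iv). Iterating (7) gives

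$$W_{k^*}\le V(x_{k^*})q_{k^*}+\overline V\sum_{j\ge1}\beta^j\,\mathbb E[q_{k^*+j}^+\mid I_{k^*}]\le-\underline Vb\xi+\frac{\overline VCd\,\beta^{J+1}}{1-\beta}+o(1)<0.$$

Thus she stops by $k^*$. Uniformly in $u$,

$$\Phi(c(y'-2\xi-u))-o(1)\le G^m(u)\le\Phi(c(y'+2\xi-u))+o(1).$$

Since $2/\sqrt{2\pi}<1$, this proves (12).

*Step 4: A fixed point.* For $y\in[y_-,y_+]$ and a strategy $m$, define

$$\tilde G=\operatorname{median}(G_y-d,\ G^m,\ G_y+d),\qquad A=\int_{y-1/2}^{y+1/2}G^m(u)\,du-\tfrac12.$$

By Lemma S1, the correspondence

$$(y,m)\mapsto\Big(\operatorname*{argmax}_{\hat y\in[y_-,y_+]}\hat yA\Big)\times BR(\tilde G)$$

has nonempty convex values and a closed graph on a compact convex set. The Kakutani–Fan–Glicksberg theorem gives a fixed point $(y,m)$. By (12), eventually $|A-A_c(y'-y)|\le c_+\xi$.

If $y=y_-$, then $y'-y\ge t(c_-)-Cd$. For small $d$ this makes $A>0$, so the maximizer is $y_+$, a contradiction. The case $y=y_+$ is symmetric. Hence $y$ is interior, $A=0$, and $|y'-y|\le c_+\xi/a_0$. By (12),

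$$\sup|G^m-G_y|\le c_+\xi+c_+|y'-y|\le d.$$

Therefore $\tilde G=G^m$, and $m$ is a symmetric equilibrium.

Each $\tau_i$ is within $R+1$ of $y$ with probability at least $1-2d-2\Phi(-c_-R)$. Take $d$ small and $R$ large, so that this exceeds $1-\varepsilon/n$. Finally, $|\mathcal E(y)-B|<\varepsilon/2$, and $\mathcal E(\cdot)$ changes by at most $\rho^2(R+1)\to0$ over that distance. ∎

### S5. Proofs of Propositions 3 and 4

**Proof of Proposition 3.** In this proof, write $v$ for the jump time. Let $G_*(u)=1_{\{u<v\}}$, and suppose that $\sup|G-G_*|\le d$ for a small $d<\varepsilon/(2n)$. Then

- $D\ge\alpha(1-d)^{n-1}-1>0$ before $v$;
- $D\le\alpha d-(1-d)^{n-1}$ on $[v,v+1)$;
- $D\le\alpha d$ afterwards.

Let $k^*$ index the player's first period at or after $v$. If $v$ is large, there is $\bar k$ with $\Pr(1\le k^*\le\bar k\mid\theta)>1-d/2$ for all $\theta$.

The law of her signals depends only on $k^*$. For $k\le\bar k$, the signals $x_0,\dots,x_k$ have finitely many possible mean vectors, at mutual distance at least $\Delta/\sigma$ in units of noise. Each has prior probability bounded away from zero, uniformly in $r$. As $\Delta/\sigma\to\infty$, her posterior therefore concentrates on the true vector, uniformly in $\theta$. On $\{1\le k^*\le\bar k\}$, she becomes nearly sure that $u_k<v$ when $k<k^*$, and that $u_k\in[v,v+1)$ when $k=k^*$.

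On this event, up to vanishing probability, $q_k>0$ for all $k<k^*$, and

$$W_{k^*}\le\underline V\big(\alpha d-(1-d)^{n-1}\big)+\frac{\overline V\alpha d\beta}{1-\beta}+o(1)<0.$$

So for large $\Delta/\sigma$, every $m\in BR(G)$ satisfies $\sup|G^m-G_*|\le d$. By Lemma S1, the correspondence $m\mapsto BR(\operatorname{median}(G_*-d,G^m,G_*+d))$ has a fixed point. At that point the median equals $G^m$, so $m$ is a symmetric equilibrium. In it, $\Pr(v\le\tau<v+1)\ge1-2nd>1-\varepsilon$. ∎

**Proof of Proposition 4.** We have $\mathcal E=BT_f/T\to B/k$ and $\rho=O(\Delta/(\sigma T))=O(\sigma)$, so (a) follows from Proposition 2. For (b), Cauchy–Schwarz gives $\int_0^1(f')^2\ge1$, with equality only if $f'=1$ almost everywhere on $[0,1]$. For (c), inequality (4) gives

$$c\,\mathbb EM_n-c^2/2\le\ln\Gamma_n(c)\le c\,\mathbb EM_n.$$

Evaluate these bounds at $c=(1\pm\varepsilon)\ln\alpha/\mathbb EM_n$. Since $\Gamma_n$ is increasing, $c^*\,\mathbb EM_n\to\ln\alpha$. ∎
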